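\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\pl}{PL}
\DeclareMathOperator{\cm}{CM}

\begin{document}

\title{The pliant cone via the Whitney formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fulger and Lehmann that the pliant cone of a projective variety is a positive cone of dual cycle classes. One application of the Whitney formula places complete intersections in its interior. We then derive their structure theorem for the cones $\Eff_k(X)$, using a B\'ezout inequality in place of flattening to lift pseudoeffective classes along surjective morphisms.
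\end{abstract}

\maketitle

\section{Introduction}

Kleiman \cite{kleiman66} showed that the ample classes on a projective variety form the interior of its nef cone. In dual terms, the degree against an ample divisor controls the size of every class in the closed cone of curves.

Fulger and Lehmann \cite{fl17} found the corresponding picture for cycles of any dimension. Let $N_k(X)$ be the space of real $k$-cycles on a projective variety $X$ modulo numerical equivalence, and let $N^k(X)$ be its dual. These spaces contain the pseudoeffective cone $\Eff_k(X)$ and its dual cone $\Nef^k(X)$. For $k\geq 2$ a nef class can fail to be pseudoeffective, and a product of nef classes can fail to be nef \cite{delv11}. The remedy of \cite{fl17} is to work with a smaller cone, which must then be shown to contain a neighborhood of every complete intersection of ample classes. In this paper we simplify the proofs of that result and of its main application. As in \cite{fl17}, varieties may have arbitrary singularities and the ground field may have any characteristic.

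\subsection{The pliant cone}
Products of Schur classes of globally generated vector bundles generate a convex cone in $N^k(X)$. Its closure is the \emph{pliant cone} $\pl^k(X)$. The five properties below are what it means to be a \emph{positive cone of dual classes}.

\begin{thrm}[{\cite[Theorem 1.3]{fl17}; cf.~\S\ref{s:pliant}}]\label{thm:pliant}
For every projective variety $X$ over an algebraically closed field and every $k\geq 0$, the cone $\pl^k(X)$ lies in $\Nef^k(X)$ and has the following properties.
\begin{enumerate}
\item It spans $N^k(X)$ and contains no line.
\item Its interior contains $h_1\cdots h_k$ for all ample $h_1,\ldots,h_k\in N^1(X)$.
\item $f^*\pl^k(X)\subseteq\pl^k(Y)$ for every morphism of projective varieties $f:Y\to X$.
\item $\pl^k(X)\subseteq\Eff^k(X)$.
\item $\pl^k(X)\cdot\pl^r(X)\subseteq\pl^{k+r}(X)$ for all $r\geq 0$.
\end{enumerate}
\end{thrm}

The substance of the theorem is (2). To prove it, we take globally generated bundles $E_1,\ldots,E_r$ whose Chern classes have products spanning $N^k(X)$, and we embed their direct sum in a sum of copies of a very ample line bundle $L$:
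\[0\to E_1\oplus\cdots\oplus E_r\to L^{\oplus N}\to E_0\to 0.\]
The cokernel $E_0$ is automatically globally generated. The Whitney formula therefore writes $\binom Nk c_1(L)^k$ as a sum of pliant classes that span $N^k(X)$, and such a sum is an interior point.

The argument uses no Schur classes other than Chern classes. So it proves (2) for the subcone generated by Chern monomials, one of the variants asked about in \cite[Question 6.1]{fl17}.

\subsection{The pseudoeffective cone}
The principal application of pliancy is the following.

\begin{thrm}[{\cite[Theorem 1.4]{fl17}; cf.~\ref{cor:norm}, \ref{cor:big}, \ref{cor:surj}}]\label{thm:eff}
Let $X$ be an $n$-dimensional projective variety over an algebraically closed field, and let $k\geq0$.
\begin{enumerate}
\item $\Eff_k(X)$ spans $N_k(X)$ and contains no line.
\item If $k\leq n$ and $h_1,\ldots,h_{n-k}$ are ample, then $h_1\cdots h_{n-k}\cap[X]$ is interior to $\Eff_k(X)$.
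\item If $h$ is ample, then some norm on $N_k(X)$ agrees with $\alpha\mapsto h^k\cdot\alpha$ on $\Eff_k(X)$.
\item $\pi_*\Eff_k(X)=\Eff_k(Y)$ for every surjective morphism of projective varieties $\pi:X\to Y$.
\end{enumerate}
\end{thrm}

Part (4) needs a further ingredient: every subvariety $Z\subseteq Y$ must be lifted to a cycle on $X$ whose degree is bounded linearly in that of $Z$. We embed $X$ in $\mathbb P^N\times Y$. Then $\pi^{-1}(Z)$ is cut out of $\mathbb P^N\times Z$ by the equations of $X$. These equations do not depend on $Z$, so a B\'ezout inequality gives the bound, with an explicit constant.

\subsection{Comparisons}
The table lists the two steps of \cite{fl17} that we replace.

\medskip
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{3.4cm}|p{7cm}|p{4cm}}
 & proof in \cite{fl17} & proof here\\ \hline
complete intersections are interior \cite[Lemma 3.14]{fl17}
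& ample vector bundles; finiteness of the Gauss map; equality of the pliant and pseudoeffective cones of a Grassmannian; bigness of complete intersections
& the Whitney formula for one exact sequence (Proposition \ref{prop:interior})\\ \hline
lifts of bounded degree \cite[Proposition 3.21]{fl17}
& reduction to a generically finite map; a relatively anti-ample effective divisor; flattening; induction on the dimension of the base
& successive hypersurface sections of $\mathbb P^N\times Z$ (Proposition \ref{prop:lift})
\end{tabular}
\end{center}
\medskip

Several surrounding ideas are taken from \cite{fl17}: twisting to obtain a spanning set of monomials, collecting the bundles in a direct sum, detecting interior points as sums of spanning sets, reducing to the power of one ample class, and deducing Theorem \ref{thm:eff}.(4) from bounded lifts by compactness. We prove all of these steps, so that neither theorem relies on a result of \cite{fl17}. Lemma \ref{lem:bezout} is a form of the classical refined B\'ezout inequality, with its usual proof; compare \cite[Example 12.3.1]{fulton84} and \cite[\S3]{el99}.

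The closest later work that we know is by Dang \cite[\S3]{dang20}. He proves the analogue of Theorem \ref{thm:pliant}.(2) on normal varieties for a differently defined cone, generated by flat pushforwards of complete intersections. That statement also follows from Proposition \ref{prop:interior}; see Remark \ref{rmk:other}. At the level of intersection numbers, upper bounds for the Chern monomials of a nef bundle in terms of powers of its first Chern class appear in \cite[Corollary 2.6]{dps94}.

\subsection*{Organization}
Section \ref{s:background} fixes the definitions and states the standard facts that we use. Theorem \ref{thm:pliant} is proved in Section \ref{s:pliant}, and Theorem \ref{thm:eff} in Section \ref{s:applications}. Section \ref{s:questions} discusses variants of the pliant cone.

\section{Background and preliminaries}\label{s:background}

Varieties are reduced and irreducible over a fixed algebraically closed field, and subvarieties are closed. The letter $X$ denotes a projective variety of dimension $n$.

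\subsection{Cycles and dual cycles}
A \emph{Chern monomial} of weight $k$ is an operator $c_{j_1}(E_1)\cdots c_{j_r}(E_r)$ on the Chow groups of $X$, where the $E_i$ are vector bundles and $\sum j_i=k$. An integral $k$-cycle $Z$ is \emph{numerically trivial} if $\deg(M\cap Z)=0$ for every such monomial $M$. The $k$-cycles modulo the numerically trivial ones form a lattice of finite rank \cite[Example 19.1.4]{fulton84}, and $N_k(X)$ is its tensor product with $\mathbb R$. By construction, the Chern monomials of weight $k$ span the dual space $N^k(X)$.

Chern classes commute and satisfy the projection formula \cite[Theorem 3.2.(b),(c)]{fulton84}. It follows formally that $N^*(X)$ is a graded ring acting on $N_*(X)$ by cap product, and that a morphism $f$ of projective varieties induces a map $f_*$ on numerical groups. The dual map $f^*$ is a ring homomorphism with $f^*c_j(E)=c_j(f^*E)$. We write $\beta\cdot\alpha$ for the pairing of $\beta\in N^k(X)$ with $\alpha\in N_k(X)$.

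The space $N^1(X)$ is the real N\'eron--Severi space. Its \emph{ample} classes are the positive real combinations of classes of very ample line bundles. They form an open cone.

\subsection{Characteristic classes of vector bundles}
For a partition $\lambda$, the \emph{Schur class} of a vector bundle $E$ is $s_\lambda(E)=\det(c_{\lambda_i+j-i}(E))_{i,j}$. It has weight $|\lambda|=\sum\lambda_i$, and $s_{(j)}(E)=c_j(E)$. We need three classical facts, all of which are also inputs to \cite{fl17}.

\begin{itemize}
\item (Whitney formula, \cite[Theorem 3.2.(e)]{fulton84}) An exact sequence of vector bundles $0\to E'\to E\to E''\to0$ gives $c(E)=c(E')c(E'')$.
\item (Twisting, \cite[Example 3.2.2]{fulton84}) If $E$ has rank $e\geq j$ and $L$ is a line bundle, then
\begin{equation}\label{eq:twist}
c_j(E\otimes L)=\sum_{i=0}^j\binom{e-i}{j-i}c_i(E)\,c_1(L)^{j-i}.
\end{equation}
\item (Effectivity, \cite[Example 12.1.7.(a)]{fulton84}) If $E$ is globally generated and $V\subseteq X$ is a subvariety, then $s_\lambda(E)\cap[V]$ is the class of an effective cycle, possibly zero.
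\end{itemize}

The effective cycle in the last statement is supported on the preimage of a general translate of a Schubert variety, under the map from $V$ to a Grassmannian defined by $E$. This preimage is empty or has the expected dimension by \cite{kleiman74}.

\subsection{Cones}
A \emph{convex cone} is a subset of a finite dimensional real vector space that is stable under sums and nonnegative scalars. It need not be closed. Adding an element of a convex cone to an interior point gives an interior point.

\begin{lem}\label{lem:cone}
If the elements $v_1,\ldots,v_s$ of a convex cone $C$ span the ambient vector space, then $v_1+\cdots+v_s$ is interior to $C$.
\end{lem}
\begin{proof}
The linear map $(t_i)\mapsto\sum t_iv_i$ is surjective, hence open, and it sends the open neighborhood $\mathbb R_{>0}^s$ of $(1,\ldots,1)$ into $C$.
\end{proof}

The \emph{pseudoeffective cone} $\Eff_k(X)\subseteq N_k(X)$ consists of the limits of classes of effective real $k$-cycles. We write $\alpha\succeq\alpha'$ when $\alpha-\alpha'\in\Eff_k(X)$. In the dual space we put
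\begin{align*}
\Nef^k(X)&=\{\beta\in N^k(X)\mid \beta\cdot\alpha\geq0\text{ for all }\alpha\in\Eff_k(X)\},\\
\Eff^k(X)&=\{\beta\in N^k(X)\mid \beta\cap[X]\in\Eff_{n-k}(X)\}.
\end{align*}
Classes of subvarieties span $N_k(X)$. Hence $\Eff_k(X)$ spans $N_k(X)$, and $\Nef^k(X)$ contains no line.

\section{The pliant cone}\label{s:pliant}

\begin{defn}
Following \cite[Definition 3.2]{fl17}, let $\pl^k(X)\subseteq N^k(X)$ be the smallest closed convex cone containing all products $\prod_i s_{\lambda^{(i)}}(E_i)$ of weight $k$ with the $E_i$ globally generated. Let $\cm^k(X)\subseteq\pl^k(X)$ be the set of nonnegative linear combinations of weight $k$ Chern monomials in globally generated bundles.
\end{defn}

The cones $\cm^k(X)$ are stable under products, and $\cm^1(X)$ contains the ample classes.

\begin{prop}\label{prop:interior}
If $h_1,\ldots,h_k\in N^1(X)$ are ample, then $\cm^k(X)$ contains a neighborhood of $h_1\cdots h_k$ in $N^k(X)$.
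\end{prop}

\begin{proof}
Every vector bundle has the form $E\otimes H^{-1}$ with $E$ globally generated and $H$ very ample. By \eqref{eq:twist}, its Chern classes are polynomials in those of $E$ and $H$. Thus $N^k(X)$ is spanned by finitely many Chern monomials in globally generated bundles. List the bundles in these monomials as $E_1,\ldots,E_r$, with one entry for each factor of each monomial. Since $c_0=1$, the products
\begin{equation}\label{eq:span}
c_{j_1}(E_1)\cdots c_{j_r}(E_r),\qquad j_i\geq0,\quad j_1+\cdots+j_r=k,
\end{equation}
include the chosen monomials, and so they span $N^k(X)$.

Put $E=E_1\oplus\cdots\oplus E_r$. Choose a very ample line bundle $L$ such that $E^\vee\otimes L$ is globally generated, and a surjection $\mathcal O_X^{\oplus N}\to E^\vee\otimes L$ with $N\geq k$. Dualizing and tensoring with $L$ gives an exact sequence of vector bundles
\[0\to E\to L^{\oplus N}\to E_0\to0.\]
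As a quotient of $L^{\oplus N}$, the bundle $E_0$ is globally generated. With $h=c_1(L)$, the weight $k$ part of the Whitney formula reads
\begin{equation}\label{eq:whitney}
\binom Nk h^k=\sum_{j_0+j_1+\cdots+j_r=k}c_{j_0}(E_0)\,c_{j_1}(E_1)\cdots c_{j_r}(E_r).
\end{equation}
Every summand lies in $\cm^k(X)$, and those with $j_0=0$ are the spanning classes \eqref{eq:span}. By Lemma \ref{lem:cone}, $h^k$ is interior to $\cm^k(X)$.

Finally, choose $\epsilon>0$ so that every $h_i-\epsilon h$ is ample. Expanding the product of the classes $h_i=\epsilon h+(h_i-\epsilon h)$ gives $h_1\cdots h_k\in\epsilon^kh^k+\cm^k(X)$, so $h_1\cdots h_k$ is interior too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pliant}]
The generators of the pliant cones are stable under pullbacks and products. Linearity and continuity then give (3) and (5). Applying the effectivity of Schur classes one factor at a time, and passing to sums and limits, we obtain
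\begin{equation}\label{eq:cap}
\beta\cap\alpha\in\Eff_{d-k}(X)\qquad\text{for all }\beta\in\pl^k(X),\ \alpha\in\Eff_d(X).
\end{equation}
The case $\alpha=[X]$ is (4). The case $d=k$ shows that $\pl^k(X)\subseteq\Nef^k(X)$, so $\pl^k(X)$ contains no line. Proposition \ref{prop:interior} gives (2). In particular $\pl^k(X)$ spans $N^k(X)$, which completes (1).
\end{proof}

\begin{exmple}
Let $X=G(2,4)$, let $Q$ be the universal quotient bundle, and let $L=\det Q$, with class $h$. Products of divisors span only a line in the plane $N^2(X)$, which has basis $h^2,c_2(Q)$. Since $Q^\vee\otimes L\simeq Q$ is generated by four sections, there is an exact sequence $0\to Q\to L^{\oplus4}\to E_0\to0$. Formula \eqref{eq:whitney} becomes
\[6h^2=c_2(Q)+3h^2+c_2(E_0),\]
which exhibits $h^2$ as an interior point of $\pl^2(X)$.\qed
\end{exmple}

\section{Geometric applications}\label{s:applications}

\subsection{The degree as a norm}
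We begin with parts (1) and (3) of Theorem \ref{thm:eff}. We have already noted that $\Eff_k(X)$ spans $N_k(X)$.

\begin{cor}\label{cor:norm}
For every ample $h\in N^1(X)$ there is a norm on $N_k(X)$ with $\|\alpha\|=h^k\cdot\alpha$ whenever $\alpha\in\Eff_k(X)$. Consequently $\Eff_k(X)$ contains no line.
\end{cor}
\begin{proof}
By Theorem \ref{thm:pliant}, $h^k$ is interior to $\Nef^k(X)$. Rescale a basis $\beta_1,\ldots,\beta_s$ of $N^k(X)$ so that all the classes $h^k\pm\beta_i$ are nef, and consider the norm
\[\|\alpha\|=\max\{|h^k\cdot\alpha|,\,|\beta_1\cdot\alpha|,\ldots,|\beta_s\cdot\alpha|\}.\]
If $\alpha$ is pseudoeffective, then $|\beta_i\cdot\alpha|\leq h^k\cdot\alpha$ for all $i$, so $\|\alpha\|=h^k\cdot\alpha$. If $-\alpha$ is pseudoeffective as well, then $\|\alpha\|+\|-\alpha\|=0$, so $\alpha=0$.
\end{proof}

\subsection{A B\'ezout inequality}
The next lemma serves for both remaining parts of Theorem \ref{thm:eff}.

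\begin{lem}\label{lem:bezout}
Let $A$ be a very ample line bundle of class $a$ on a projective variety $P$. Let $S\subseteq P$ be the common zero set of some sections of $A$, and let $W$ be an irreducible component of $S$, of codimension $c$ in $P$. Then $a^c\cap[P]\succeq[W]$.
\end{lem}
\begin{proof}
Starting from $W_0=P$, we construct for $0\leq i\leq c$ a subvariety $W_i\supseteq W$ of codimension $i$ with $a^i\cap[P]\succeq[W_i]$. Suppose that $W_i$ is given and $i<c$. Since $W_i$ is irreducible and strictly contains a component of $S$, it is not contained in $S$. Hence one of the given sections is nonzero on $W_i$. Its divisor on $W_i$ is an effective cycle of class $a\cap[W_i]$ whose support contains $W$. Let $W_{i+1}$ be a component of this divisor containing $W$. By \eqref{eq:cap},
\[a^{i+1}\cap[P]\succeq a\cap[W_i]\succeq[W_{i+1}].\]
At the last step, $W_c=W$ by dimension.
\end{proof}

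\begin{cor}\label{cor:big}
If $k\leq n$ and $h_1,\ldots,h_{n-k}$ are ample, then $h_1\cdots h_{n-k}\cap[X]$ is interior to $\Eff_k(X)$.
\end{cor}
\begin{proof}
Take subvarieties $V_1,\ldots,V_s$ whose classes span $N_k(X)$. Choose a very ample line bundle, of class $a$, such that each $V_j$ is the common zero set of some of its sections. Lemma \ref{lem:bezout} gives
\[s\,a^{n-k}\cap[X]\succeq[V_1]+\cdots+[V_s],\]
so $a^{n-k}\cap[X]$ is interior by Lemma \ref{lem:cone}. For small $\epsilon>0$, the class $h_1\cdots h_{n-k}-\epsilon a^{n-k}$ is pliant by Theorem \ref{thm:pliant}.(2). Thus $h_1\cdots h_{n-k}\cap[X]\succeq\epsilon a^{n-k}\cap[X]$ by \eqref{eq:cap}, and the claim follows.
\end{proof}

\subsection{Lifting cycles}
Let $\pi:X\to Y$ be a surjective morphism of projective varieties. Together with an embedding $X\subseteq\mathbb P^N$, it realizes $X$ as a subvariety of $\mathbb P^N\times Y$, with $\pi$ induced by the second projection. Fix a very ample line bundle $H$ on $Y$, of class $h$. Choose $m\geq1$ such that $X$ is the common zero set of some sections of the very ample line bundle
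\[A=\mathcal O_{\mathbb P^N}(m)\boxtimes H^{\otimes m}.\]
The class of $A$ is $a=m(\xi+h)$, where $\xi$ is the hyperplane class of $\mathbb P^N$. We omit pullbacks and restrictions from the notation.

\begin{prop}\label{prop:lift}
For every $k$-dimensional subvariety $Z\subseteq Y$, there exist an effective integral $k$-cycle $T$ on $X$ and an integer $\delta\geq1$ such that
\[\pi_*T=\delta Z\qquad\text{and}\qquad a^k\cdot[T]\leq C\,(h^k\cdot[Z]),\quad\text{where }C=m^{N+k}\binom{N+k}{k}.\]
\end{prop}
\begin{proof}
Let $P=\mathbb P^N\times Z$. The set $\pi^{-1}(Z)=X\cap P$ is cut out in $P$ by sections of $A$. Since $\pi$ is surjective, some irreducible component $W$ of this set maps onto $Z$. Write $\dim W=k+e$. Lemma \ref{lem:bezout} gives $a^{N-e}\cap[P]\succeq[W]$, and therefore
\[a^{k+e}\cdot[W]\leq a^{N+k}\cdot[P]=m^{N+k}(\xi+h)^{N+k}\cdot[\mathbb P^N\times Z]=C\,(h^k\cdot[Z]).\]

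Intersect $W$ with $e$ general divisors $D_1,\ldots,D_e\in|A|$. The result is an effective integral $k$-cycle $T$ of class $a^e\cap[W]$, with support $W\cap D_1\cap\cdots\cap D_e$. Its degree is $a^{k+e}\cdot[W]$, which we have just bounded. Every fiber of $W\to Z$ is projective of dimension at least $e$, so it meets the intersection of the $e$ ample divisors $D_i$. Hence the support of $T$ has image exactly $Z$. As $Z$ is irreducible of dimension $k$, we get $\pi_*T=\delta Z$ for an integer $\delta\geq1$.
\end{proof}

\begin{cor}\label{cor:surj}
We have $\pi_*\Eff_k(X)=\Eff_k(Y)$.
\end{cor}
\begin{proof}
The inclusion $\subseteq$ holds because $\pi_*$ is continuous and preserves effective cycles. Conversely, let $\alpha\in\Eff_k(Y)$ be the limit of classes $\alpha_i$ of effective real cycles. In each of these cycles, replace every component $Z$ by the cycle $T/\delta$ of Proposition \ref{prop:lift}. This produces classes $\gamma_i\in\Eff_k(X)$ with
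\[\pi_*\gamma_i=\alpha_i\qquad\text{and}\qquad a^k\cdot\gamma_i\leq C\,(h^k\cdot\alpha_i).\]
The numbers $h^k\cdot\alpha_i$ converge, so the sequence $(\gamma_i)$ is bounded by Corollary \ref{cor:norm}. A subsequence converges to some $\gamma\in\Eff_k(X)$, and $\pi_*\gamma=\alpha$.
\end{proof}

This completes the proof of Theorem \ref{thm:eff}.

\begin{rmk}
The lifts in \cite[Proposition 3.21]{fl17} also have bounded denominators, and the same is true of ours. In the proof of Proposition \ref{prop:lift} we have $a^N\cap[P]\succeq[T]$ on $P$. Pushing forward to $Z$ gives $m^N[Z]\succeq\delta[Z]$, so $\delta\leq m^N$.
\end{rmk}

\section{Questions}\label{s:questions}

In \cite[Question 6.1]{fl17}, Fulger and Lehmann ask about the cones obtained from the definition of pliancy by allowing only Chern classes, or only dual Segre classes $s_j(E^\vee)$, where $s(E^\vee)=c(E^\vee)^{-1}$.

These two variants agree, by a standard duality that appears for $G(2,4)$ in \cite[Example 6.2]{fl17}. Indeed, a globally generated bundle $E$ fits in an exact sequence $0\to R^\vee\to\mathcal O_X^{\oplus N}\to E\to0$ with $R$ globally generated, and the Whitney formula gives $c(E)=s(R^\vee)$ and $s(E^\vee)=c(R)$. So both variants equal the closure of $\cm^k(X)$. Our proof of Theorem \ref{thm:pliant} applies to this closure without change, and shows that it is a positive cone of dual classes.

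\begin{rmk}\label{rmk:other}
By Proposition \ref{prop:interior}, complete intersections of ample classes are interior to every cone containing $\cm^k(X)$. One such cone is the universally pseudoeffective cone of \cite{fl17}. For smooth $X$, the basepoint free cone is another \cite[Lemma 5.7]{fl17}. Dang's cone \cite{dang20} is a third: a monomial in dual Segre classes of globally generated bundles is the pushforward of a product of nef divisors from a fiber product of projective bundles, hence a limit of flat pushforwards of products of ample divisors.
\end{rmk}

We leave open the remaining part of \cite[Question 6.1]{fl17}.

\begin{ques}
Is $\cm^k(X)$ dense in $\pl^k(X)$? Since both families of cones are stable under products and pullbacks, it would suffice to show this for Grassmannians.
\end{ques}

\end{document}
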